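\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\mathcal O}
\newcommand{\so}{\mathfrak o}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short construction of the shock wave formed by a simple wave\\
of 1-D $n\times n$ hyperbolic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yin and Zhu [arXiv:2506.19313] showed that a generic non-degenerate simple wave of a genuinely
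nonlinear family of a 1-D $n\times n$ strictly hyperbolic conservation law continues past its blowup time
as an entropy solution with a $C^2$ shock curve. In this paper we give a short proof of their theorem.
We label each characteristic of the breaking family by the time at which it enters the shock.
The domain then becomes a fixed triangle, the singular part of the solution becomes an explicit square root,
and the remainder is obtained from one application of Schauder's theorem.
\end{abstract}

\noindent{\bf Keywords:} Hyperbolic conservation law, simple wave, shock development,
Rankine--Hugoniot condition, entropy condition.

\tableofcontents

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{cl}
\p_tu+\p_xf(u)=0,\qquad u(x,-1)=u_0(x),
\end{equation}
where $x\in\R$, $u\in\R^n$, $n\ge2$, the flux $f$ is smooth near $u=0$, and $\nabla f$ has real eigenvalues
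$\la_1<\dots<\la_n$. An index $i$ is fixed, and the $i$-th field is assumed to be genuinely nonlinear.
Straightening the $i$-th eigenvector field and making a linear change of variables, one gets smooth coordinates
$w=g(u)$, with $g(0)=0$, in which the system for $C^1$ solutions reads (cf.\ \cite[Proposition 2.1]{LXY})
\begin{equation}\label{weq}
\p_tw+A(w)\p_xw=0,\qquad A(w)e_i=\la_i(w)e_i,\qquad A(0)\text{ is diagonal},\qquad \p_{w_i}\la_i\ne0 .
\end{equation}

Let $\overline w_0(x)=w_{i,0}(x)e_i$, where $w_{i,0}\in C_0^4(\R)$ is small enough in $L^\infty$ for
$\overline w_0$ to stay in this chart. Its derivatives may be large. Put $G(x)=\la_i(\overline w_0(x))$.
The $i$-simple wave with these data is
\begin{equation}\label{simple}
w=\overline w_0(\beta)\quad\text{on the line}\quad x=\beta+(1+t)G(\beta),\qquad \beta\in\R .
\end{equation}
We impose the generic non-degenerate condition, normalized as in \cite{YZ}:
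\begin{equation}\label{nd}
G(0)=\la_i(0)=0,\qquad G'(0)=-1<G'(x)\ \ (x\ne0),\qquad G''(0)=0,\qquad G'''(0)=6 .
\end{equation}
In particular $\overline w_0(0)=0$. Formula \eqref{simple} then defines a continuous solution on $\R\times[-1,0]$, which is $C^1$ except at
the blowup point $(0,0)$.

The result to be proved is Theorem 1.1 of Yin and Zhu \cite{YZ}.

\begin{theorem}\label{main}
Suppose that $u_0=g^{-1}(\overline w_0)$ and that \eqref{nd} is satisfied. There are $\ve>0$, a function
$\vp\in C^2[0,\ve]$, and a weak solution $u$ of \eqref{cl} on $\R\times[-1,\ve]$, equal to the simple wave
for $t\le0$, with the following properties.
\begin{itemize}
\item[\rm(a)] Let $\Omega_\pm=\{0\le t\le\ve,\ \pm(x-\vp(t))\ge0\}$. In the interior of $\Omega_\pm$,
$u$ coincides with a function $u_\pm\in C^{1/3}(\Omega_\pm)\cap C^1(\Omega_\pm\setminus\{(0,0)\})$.
\item[\rm(b)] For $0<t\le\ve$, the curve $x=\vp(t)$ is an $i$-shock satisfying Lax's entropy condition:
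\begin{gather*}
\vp'\,(u_+-u_-)=f(u_+)-f(u_-),\\
\la_i(u_+)<\vp'<\la_i(u_-),\qquad \la_{i-1}(u_-)<\vp'<\la_{i+1}(u_+),
\end{gather*}
where $\la_0=-\infty$ and $\la_{n+1}=+\infty$.
\item[\rm(c)] For $0\le t\le\ve$,
\begin{align*}
\vp(t)&=\la_i(u(0,0))t+O(t^2),\\
u(x,t)&=u(0,0)+O\big((t^3+(x-\la_i(u(0,0))t)^2)^{1/6}\big).
\end{align*}
Moreover, with $d=(t^3+(x-\vp(t))^2)^{1/6}$, the components of $w=g(u)$ satisfy
\[
w_i=O(d),\qquad w_j=O(td)\quad(j\ne i).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{YZ} the regularity is written as $u\in C^{1/3}(\R\times[0,\ve])$. Since $u$ jumps, this has to be read
on each side of the shock, as in (a).
\end{remark}

\begin{remark}
Our proof gives the sharper bound $w_j=O(t^{3/2})$ for $j\ne i$. It does not require the other fields to be
genuinely nonlinear or linearly degenerate. Uniqueness is not part of the theorem and is not discussed here.
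A separate uniqueness statement is given in \cite[Lemma 4.1]{YZ}.
\end{remark}

Let us briefly review earlier work. For the $p$-system, the shock issuing from the blowup point was constructed by
Lebaud \cite{Le} for simple waves, and by Chen and Dong \cite{CD} and Kong \cite{Ko} for more general data.
Systems with small smooth data were treated in \cite{CXY} for $n=3$ and in \cite{DY} for general $n$.
For the Euler equations, see \cite{Y,CL} in spherical symmetry and \cite{BDSV} in azimuthal symmetry.
More recently, \cite{CWX} dealt with a system with rotation, and \cite{DL} built an analytic shock in a
horn-shaped region for a particular family of systems.
The proof of Theorem \ref{main} in \cite{YZ} follows the strategy of \cite{BDSV}. It expands the pre-shock in fractional
powers, solves the system on both sides of a prescribed curve by an iteration with singular weights, and
corrects the curve by a second iteration. Both iterations depend on tracking numerical constants.

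Here we use $v=\la_i$ as an unknown, and on each side of the shock we label an $i$-characteristic by the time $\tau$
at which it enters the shock. Each side becomes the triangle $0\le t\le\tau\le\dl$, and the solution takes the form
\[
v=\mp\sqrt\tau+(\text{a $C^1$ function}),\qquad w_j=\text{a $C^1$ function}\quad(j\neq i).
\]
The only singular coefficient left in the equations for the other families is the integrable factor $\tau^{-1/2}$.
The condition on the shock speed becomes a Fuchsian ordinary differential equation, whose linear part is inverted
by an explicit formula. One a priori bound then suffices for Schauder's theorem, and $\vp\in C^2[0,\ve]$ can be read off
from the fixed point. Apart from standard analysis, we quote only Lax's description of weak shocks.

Several ingredients are borrowed. Resolving the singularity in characteristic coordinates is the idea behind
Alinhac's blowup system \cite{Al}, which is used in \cite{CXY,DY}. The closest precedent for our coordinates is the work of
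Christodoulou and Lisibach \cite{CL}. They place the shock on the diagonal in double characteristic coordinates for a
$2\times2$ system, and then use a double iteration. A Fuchsian equation for the shock position is familiar from the
scalar problem; see for instance \cite{CD,CWX}. The linear problem below is treated by the classical method of
characteristics, applied to the characteristic components of a derivative \cite{J,LY}. An integration by parts like
\eqref{Yt} also appears in \cite{YZ}.

Section \ref{S2} collects the facts we need about simple waves and weak shocks. In Section \ref{S3} we pose the problem
on the triangle, define an iteration map and prove the a priori bound. A fixed point is found in Section \ref{S4}, and
Theorem \ref{main} is deduced in Section \ref{S5}.

\section{Properties of the simple wave and of weak shocks}\label{S2}

Put
\[
v=\la_i(w),\qquad z=(w_j)_{j\ne i},\qquad U=(v,z),\qquad D=\p_t+v\p_x .
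\]
By genuine nonlinearity, $U$ is a smooth coordinate system near $w=0$. Let $B$ be the matrix $A$ with its
$i$-th row and column deleted. Its eigenvalues are the $\la_j$ with $j\ne i$, and $B(0)$ is diagonal. Hence
\[
N(U):=(B-v)^{-1}=R(U)\,\mathrm{diag}\Big(\frac1{\la_j-v}\Big)_{j\ne i}R(U)^{-1}
\]
with $R$ smooth and $R(0)=I$. Write \eqref{weq} as $Dw=(v-A)w_x$. The $i$-th column of $v-A$ vanishes, so the
right side is linear in $z_x$, and the rows $j\ne i$ say that $Dz=-(B-v)z_x$. Thus \eqref{weq} is equivalent to
\begin{equation}\label{vz}
z_x+N(U)Dz=0,\qquad Dv=p(U)Dz
\end{equation}
for a smooth row vector $p$.

\begin{lemma}\label{pre}
Near $x=0$, the simple wave at time $t=0$ is given by $z=0$, $x=\Xi(v)$, where
\begin{equation}\label{Xi}
\Xi(0)=0,\qquad \Xi'(v)=-3v^2+v^3\kappa(v),
\end{equation}
and $\kappa$ is continuous on an interval $[-v_*,v_*]$.
\end{lemma}

\begin{proof}
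Let $G^{-1}$ be the local inverse of $G$ at $0$. By \eqref{simple}, $\Xi(v)=G^{-1}(v)+v$, which is $C^4$.
From $G(\beta)=-\beta+\beta^3+O(\beta^4)$ we get $\Xi(v)=-v^3+O(v^4)$. Taylor's formula for $\Xi'\in C^3$
gives \eqref{Xi}.
\end{proof}

\begin{lemma}[Lax]\label{lax}
There are smooth functions $\cF(v_+,U_-)$ and $\cH(v_+,U_-)$ near $0$ such that two small states $U_\pm$ satisfy
the Rankine--Hugoniot conditions with speed $\sigma$ whenever
\[
z_+-z_-=(v_+-v_-)^3\cF,\qquad \sigma=\tfrac12(v_++v_-)+(v_+-v_-)^2\cH .
\]
\end{lemma}

\begin{proof}
We use the following classical facts (\cite{La}; see also \cite[Section 8.2]{Da}). The $i$-th Hugoniot curve through
$u_-$ and the speed $\sigma$ along it are smooth, jointly in $u_-$ and the curve parameter. The curve has second order
contact at $u_-$ with the integral curve of the $i$-th eigenvector field. Along it,
$\sigma=\frac12(\la_i(u_+)+\la_i(u_-))+O(|u_+-u_-|^2)$.

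By genuine nonlinearity we may take $v_+-v_-$ as the parameter. Since $z$ is constant on the integral curve,
the lemma follows from Taylor's formula with integral remainder.
\end{proof}

\section{The construction of approximate solutions on a fixed triangle}\label{S3}

\subsection{The iteration scheme}

Let $T=\{(\tau,t):0\le t\le\tau\le\dl\}$. Each function on $T$ below comes in two copies, marked $+$ and $-$ for the
right and left sides of the shock. We usually omit the sign. Set
\[
s=s_\pm=\pm\sqrt\tau,\qquad\text{so that}\qquad s^2=\tau,\quad s'=\frac1{2s}.
\]
A prime denotes $d/d\tau$. We write $[k]=k_+-k_-$ and $\av k=\frac12(k_++k_-)$, evaluated at the point $(\tau,\tau)$.
The functions $\cF$ and $\cH$ are evaluated at $(v_+,U_-)(\tau,\tau)$.

Given $U=(v,z)$ on $T$, define
\begin{equation}\label{X}
a(\tau)=v(\tau,0),\qquad X(\tau,t)=\Xi(a(\tau))+\int_0^tv(\tau,\zeta)\,d\zeta,\qquad m=X_\tau .
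\end{equation}
The substitution $x=X(\tau,t)$ turns $D$ into $\p_t$ and $\p_x$ into $m^{-1}\p_\tau$. In view of Section \ref{S2},
the problem to be solved is therefore
\begin{align}
&z_\tau+mN(U)z_t=0,\qquad z(\tau,0)=0,\qquad [z]=[v]^3\cF,\label{P1}\\
&v_t=p(U)z_t,\label{P2}\\
&\frac{d}{d\tau}X_\pm(\tau,\tau)=\av v+[v]^2\cH .\label{P3}
\end{align}
We look for $v$ in the form
\[
v=-s+V,\qquad\text{so that}\qquad a=-s+b,\quad b(\tau):=V(\tau,0).
\]

The iteration map $\Phi:(V,z)\mapsto(\hat V,\hat z)$ is defined in three steps. First, $\hat z$ is the solution,
constructed in Lemma \ref{lin} below, of the linear problem
\begin{equation}\label{I1}
\hat z_\tau+mN(U)\hat z_t=0,\qquad \hat z(\tau,0)=0,\qquad [\hat z]=J:=[v]^3\cF .
\end{equation}
Second, we put
\begin{equation}\label{I2}
Y(\tau,t)=\int_0^t\big(p(U)\hat z_t\big)(\tau,\zeta)\,d\zeta .
\end{equation}
Third, we let $\hat b_\pm(\tau)$ be the bounded solution of
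\begin{equation}\label{I3}
2(\tau\hat b)'+\av{\hat b}
=\frac d{d\tau}\Big(\Xi(a)+\tau a+2\tau b+\int_0^\tau Y(\tau,t)\,dt\Big)-\av Y-[v]^2\cH,
\end{equation}
and set $\hat V=\hat b+Y$.

\emph{A fixed point of $\Phi$ solves \eqref{P1}--\eqref{P3}.} Indeed, at a fixed point $\hat z=z$, $\hat b=b$ and
$v=a+Y$, which gives \eqref{P1} and \eqref{P2}. Also $X(\tau,\tau)=\Xi(a)+\tau a+\int_0^\tau Y\,dt$, and
$\av v=\av b+\av Y$ because $\av s=0$. Cancelling $2(\tau b)'$ in \eqref{I3} leaves \eqref{P3}.

\medskip
We now choose the function space. Since $\kappa$ is only continuous, we use the modulus of continuity
\[
\omega(\ell)=\ell^{1/4}+\sup\big\{|\kappa(v_1)-\kappa(v_2)|:\ |v_1|,|v_2|\le v_*,\ |v_1-v_2|\le2\sqrt\ell\big\}.
\]
It is increasing, $\omega(0+)=0$, and $\omega(L\ell)\le L\omega(\ell)$ for every integer $L\ge1$.
With distances in $T$ measured in the maximum norm, put
\[
\|k\|=\sup_T|k|+\sup_{P_1\ne P_2}\frac{|k(P_1)-k(P_2)|}{\omega(|P_1-P_2|)} .
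\]
Functions of $\tau$ alone are regarded as functions on $T$. For $M\ge1$ let
\[
\cK=\big\{(V_\pm,z_\pm)\in C^1(T):\ (V,z)(0,0)=0,\ \ \|\nabla(V,z)\|\le M\big\}.
\]

The number $M$ will be fixed first, and $\dl$ is always taken small in terms of $M$. In this section, constants
$C,c>0$ are independent of $M$, of $\dl$ and of the element of $\cK$, while $C_M$ may depend on $M$. We write
\[
k=\bO\ \text{ if }\|k\|\le C,\qquad k=\bO_M\ \text{ if }\|k\|\le C_M,\qquad
k=\so\ \text{ if }\|k\|\le C_M\dl^{1/4}.
\]
Thus every $\so$ is an $\bO$. A formula such as $k=\tau\bO$ means that $k/\tau$ extends to $T$ as an $\bO$.
We will use three rules.
\begin{itemize}
\item[(i)] One has $\|k_1k_2\|\le\|k_1\|\|k_2\|$, and $\Psi(\so)=\Psi(0)+\so$ for any fixed smooth $\Psi$.
\item[(ii)] One has $s=\so$ and $t/s=\so$. Indeed, both functions are bounded by $\sqrt\dl$ and are H\"older continuous of
exponent $\frac12$ with constant at most $2$. For the second one, note that for points of $T$ with $\tau_1\le\tau_2$,
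\[
\Big|\frac{t_1}{\sqrt{\tau_1}}-\frac{t_2}{\sqrt{\tau_2}}\Big|
\le\frac{t_1(\sqrt{\tau_2}-\sqrt{\tau_1})}{\sqrt{\tau_1\tau_2}}+\frac{|t_1-t_2|}{\sqrt{\tau_2}}
\le\sqrt{\tau_2-\tau_1}+\sqrt{|t_1-t_2|}.
\]
\item[(iii)] Composition with a $1$-Lipschitz map $T\to T$ does not increase the norm. This covers the traces
$k(\tau,0)$ and $k(\tau,\tau)$. It also shows that $\int_0^tk(\tau,\zeta)d\zeta=t\int_0^1k(\tau,\nu t)d\nu$ is $t$ times a
function of norm at most $\|k\|$. Likewise, $\int_0^\tau k(\rho,0)d\rho$ is $\tau$ times such a function.
\end{itemize}

\begin{lemma}\label{coef}
Let $(V,z)\in\cK$, and let $\Psi$ be a fixed smooth function. Then
\begin{gather}
b=\tau\bO_M,\qquad v=s(-1+\so),\qquad sv_\tau=-\tfrac12+\so,\qquad \kappa(a)=\bO,\label{c1}\\
\Psi(U)=\Psi(0)+\so,\qquad s\nabla\big(\Psi(U)\big)=\bO,\label{c2}\\
m=\so,\qquad sm_t=\bO,\qquad \tfrac12\le m/s\le2,\label{c3}\\
J'=\sqrt\tau\,\bO,\qquad [v]^2\cH=\tau\bO,\qquad ([v]^2\cH)'=\bO.\label{c4}
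\end{gather}
\end{lemma}

\begin{proof}
By (ii) and (iii), $b=\tau\bO_M$, $(V,z)=\tau\bO_M+t\bO_M=s\,\so$ and $s\nabla(V,z)=\so$. This gives \eqref{c2} and the first three
claims of \eqref{c1}. The fourth follows from the definition of $\omega$, because
$|a(\tau_1)-a(\tau_2)|\le2|\tau_1-\tau_2|^{1/2}$ for small $\dl$. By \eqref{Xi} and \eqref{c1},
\[
m=\Xi'(a)a'+\int_0^tv_\tau\,d\zeta=s\Big(\frac32+\so\Big)-\frac ts\Big(\frac12+\so\Big),\qquad m_t=v_\tau .
\]
Since $0\le t\le s^2$, this proves \eqref{c3}. Finally, \eqref{c4} follows by the chain rule from $[v]=\sqrt\tau\,\bO$ and
$\sqrt\tau\,\frac d{d\tau}U_\pm(\tau,\tau)=\bO$.
\end{proof}

\subsection{Stability of the scheme}

Fix $(V,z)\in\cK$. The characteristic slopes $dt/d\tau$ of \eqref{I1} are $\mu_j=m/(\la_j-v)$ for $j\ne i$.
By Lemma \ref{coef}, there is $c>0$ such that
\begin{equation}\label{mu}
\mu_j=\so,\qquad \sqrt\tau\,\p_t\mu_j=\bO,\qquad |\mu_j|\ge2c\sqrt\tau .
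\end{equation}
For each $j$, the slope $\mu_j$ is positive on one side, which we call \emph{outgoing}, and negative on the other, which we call
\emph{incoming}. The outgoing side is $+$ if $j>i$ and $-$ if $j<i$. Put
\[
\theta(\tau,t)=\max\{t-c\tau^{3/2},0\}.
\]
By \eqref{mu}, $\theta$ does not increase when a $j$-characteristic is followed backward in time.

\begin{lemma}\label{lin}
Problem \eqref{I1} has a solution $\hat z_\pm\in C^1(T)$ with $\nabla\hat z=\bO$ and $|\hat z|\le C\theta^{3/2}$.
\end{lemma}

\begin{proof}
Write $R=R(U)$ and $\Lambda=\mathrm{diag}(\mu_j)$. We look for $q=(q_j)_{j\ne i}$ such that
\begin{equation}\label{dz}
\hat z_t=Rq,\qquad \hat z_\tau=-R\Lambda q .
\end{equation}
The compatibility condition $(Rq)_\tau+(R\Lambda q)_t=0$ and the derivative of the jump condition are
\begin{equation}\label{q}
q_\tau+\Lambda q_t=\tau^{-1/2}\,\Gamma q,\qquad [q]=J'-[Eq],
\end{equation}
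where, by \eqref{c2} and \eqref{mu},
\[
\Gamma=-\sqrt\tau\,(\Lambda_t+R^{-1}R_\tau+R^{-1}R_t\Lambda)=\bO,\qquad E=R(I-\Lambda)-I=\so .
\]
We solve \eqref{q} with $q=0$ on $t=0$, and with no wave entering through $\tau=\dl$.

\smallskip
\noindent{\bf Step 1. Characteristics.}
Extend $\mu_j$ continuously to $[0,\dl]\times\R$, independently of $t$ in each of the regions $t\le0$ and $t\ge\tau$.
Then $|\mu_j|\le\frac12$, and $\mu_j$ is Lipschitz in $t$ with the integrable constant $C\tau^{-1/2}$.
Hence through each $P=(\tau,t)\in T$ there is a unique characteristic $\rho\mapsto(\rho,\gamma_P(\rho))$, $0\le\rho\le\dl$.
By Gronwall's inequality, $|\gamma_{P_1}-\gamma_{P_2}|\le C|P_1-P_2|$. We follow this curve backward in time until $\rho=\rho_j(P)$, where
\[
\rho_j(P)=\begin{cases}\dl&\text{on the incoming side},\\
\min\{\rho\ge0:\gamma_P(\rho)\le\rho\}&\text{on the outgoing side}.\end{cases}
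\]
The arc so obtained lies on or below the diagonal. Since $\rho-\gamma_P(\rho)$ has derivative at least $\frac12$, we have
$|\rho_j(P_1)-\rho_j(P_2)|\le C|P_1-P_2|$. On the outgoing side, either $\rho_j=0$ or the arc ends at $(\rho_j,\rho_j)$.
As $\theta(\rho,\rho)\ge\rho/2$, in both cases $\rho_j(P)\le2\theta(P)$.

\smallskip
\noindent{\bf Step 2. Integral equations.}
Let $\cQ$ be the Banach space of functions on $T$ for which
\[
\|k\|_\cQ=\|k\|+\inf\{L\ge0:|k|\le L\sqrt\theta\,\}
\]
is finite. Note that $\|k_1k_2\|_\cQ\le\|k_1\|\|k_2\|_\cQ$. Elements of $\cQ$ vanish on $t=0$, so extending them by zero to $t<0$
preserves their modulus of continuity. On each side define
\[
S_jk(P)=\int_{\rho_j(P)}^\tau k(\rho,\gamma_P(\rho))\,\frac{d\rho}{\sqrt\rho}.
\]
The monotonicity of $\theta$ gives $|S_jk|\le2\sqrt\dl\,\|k\|_\cQ\sqrt\theta$. Now let $|P_1-P_2|=\ell$. The common part of the
two intervals of integration contributes at most $C\sqrt\dl\,\omega(\ell)\|k\|$ to $|S_jk(P_1)-S_jk(P_2)|$. The rest consists of at most two
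intervals of length at most $C\ell$, and contributes at most $C\sqrt\ell\,\|k\|\le C\dl^{1/4}\omega(\ell)\|k\|$. Hence
\begin{equation}\label{S}
\|S_jk\|_\cQ\le C\dl^{1/4}\|k\|_\cQ .
\end{equation}
For a function $k$ of $\tau$ alone, Step 1 gives on the outgoing side
\begin{equation}\label{tr}
\|k\circ\rho_j\|_\cQ\le C\Big(\|k\|+\sup_{\tau>0}\frac{|k(\tau)|}{\sqrt\tau}\Big).
\end{equation}
The right side is at most $C$ if $k=J'$, by \eqref{c4}. It is at most $C\|k_1\|_\cQ$ if $k(\tau)=k_1(\tau,\tau)$.

Marking the two sides for the index $j$ by ``in'' and ``out'', we write \eqref{q} in the integral form
\begin{equation}\label{int}
\begin{gathered}
q_j^{\rm in}=S_j(\Gamma q)_j^{\rm in},\qquad q_j^{\rm out}=S_j(\Gamma q)_j^{\rm out}+k_j\circ\rho_j,\\
k_j(\tau)=S_j(\Gamma q)_j^{\rm in}(\tau,\tau)+\mathrm{sgn}(j-i)\,\big(J'-[Eq]\big)_j(\tau).
\end{gathered}
\end{equation}
By \eqref{S} and \eqref{tr}, this has the form $q=\mathcal Lq+q^0$, where $\|q^0\|_\cQ\le C$ and $\mathcal L$ is a linear
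operator on $\cQ^{2(n-1)}$ of norm at most $C_M\dl^{1/4}\le\frac12$. So \eqref{int} has a unique solution in $\cQ^{2(n-1)}$, and $\|q\|_\cQ\le C$.

\smallskip
\noindent{\bf Step 3. Recovery of $\hat z$.}
By \eqref{int}, the jump condition in \eqref{q} holds, and $q_j$ has derivative $\tau^{-1/2}(\Gamma q)_j$ along the
$j$-characteristics. In the interior of $T$, both $\mu_j$ and $\p_t\mu_j$ are continuous, so the characteristic flow is $C^1$.
Using it as a change of variables, we get
\[
q_\tau+(\Lambda q)_t=\tau^{-1/2}\Gamma q+\Lambda_tq
\]
in the sense of distributions. Multiplication by the $C^1$ matrix $R$ gives $(Rq)_\tau+(R\Lambda q)_t=0$.
Thus the continuous form $Rq\,dt-R\Lambda q\,d\tau$ is closed. Since $T$ is convex, there is $\hat z\in C^1(T)$ satisfying
\eqref{dz} and $\hat z(0,0)=0$. This function solves the equation in \eqref{I1}, and $\nabla\hat z=\bO$.
Integrating along $t=0$ and along the diagonal gives $\hat z(\tau,0)=0$ and $[\hat z]=J$.
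Integrating $|\hat z_t|\le C\sqrt\theta$ in $t$ gives $|\hat z|\le C\theta^{3/2}$.
\end{proof}

\begin{lemma}\label{Vhat}
The function $\hat V$ is well defined and belongs to $C^1(T)$. It satisfies $\hat V(0,0)=0$ and $\nabla\hat V=\bO$.
\end{lemma}

\begin{proof}
Write $p=p(U)$. Clearly $Y_t=p\hat z_t=\bO$. For $\tau>0$ we have
\begin{equation}\label{Yt}
Y_\tau=p\hat z_\tau\Big|_{\zeta=0}^{\zeta=t}+\int_0^t(p_\tau\hat z_t-p_t\hat z_\tau)\,d\zeta .
\end{equation}
For smooth $p$ and $\hat z$ this is an integration by parts, and the $C^1$ case follows by approximation.
By \eqref{c2} and (iii), the integral is $(t/s)\bO$. Hence $Y\in C^1(T)$, $\nabla Y=\bO$ and $Y=t\bO$.

We claim that the right side of \eqref{I3} equals $\tau h$ with $h=\bO$. The terms containing $Y$ are $\tau\bO$ by
what was just shown, and $[v]^2\cH=\tau\bO$ by \eqref{c4}. In the remaining terms, substituting $a=-s+b$ and $\tau=s^2$ gives
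the cancellation
\[
\Xi(a)+\tau a+2\tau b=\big(\Xi(a)+a^3\big)+3sb^2-b^3 .
\]
By \eqref{Xi} and \eqref{c1}, the derivative of this expression is
\[
a^3\kappa(a)a'+\frac{3b^2}{2s}+(6sb-3b^2)b'=\tau\bO+\tau s\,\bO_M=\tau\bO .
\]
This proves the claim.

Taking the mean and the jump of \eqref{I3}, we obtain
\[
2\tau\av{\hat b}'+3\av{\hat b}=\tau\av h,\qquad 2\tau[\hat b]'+2[\hat b]=\tau[h].
\]
The only bounded solutions are
\begin{equation}\label{bhat}
\av{\hat b}=\frac\tau2\int_0^1\nu^{3/2}\av h(\nu\tau)\,d\nu,\qquad
[\hat b]=\frac\tau2\int_0^1\nu\,[h](\nu\tau)\,d\nu .
\end{equation}
By (iii), $\hat b=\tau\bO$. Then \eqref{I3} gives $2\hat b'=h-(2\hat b+\av{\hat b})/\tau=\bO$.
The lemma follows, since $\hat V=\hat b+Y$.
\end{proof}

\section{The existence of the shock solution}\label{S4}

\begin{lemma}\label{fix}
For suitable $M$ and $\dl$, problem \eqref{P1}--\eqref{P3} has a solution $U=(-s+V,z)$ with $(V,z)\in\cK$ and
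$|z|\le C\theta^{3/2}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lin} and \ref{Vhat}, there is $C_0\ge1$, independent of $M$, such that $\|\nabla(\hat V,\hat z)\|\le C_0$ once
$\dl$ is small in terms of $M$. Take $M=C_0$ and fix such a $\dl$. Then $\Phi(\cK)\subset\cK$. The set $\cK$ is nonempty and convex,
and it is compact in $C^1(T)$ by the Arzel\`a--Ascoli theorem.

To see that $\Phi$ is continuous, take a sequence in $\cK$ that converges in $C^1(T)$. The corresponding coefficients
$\mu_j,\Gamma,E,J'$ converge pointwise for $\tau>0$. They are bounded in $\|\cdot\|$, so they converge uniformly.
By Gronwall's inequality, the characteristics and the functions $\rho_j$ also converge uniformly. The solutions $q$ of \eqref{int} are
bounded in $\cQ$, hence precompact in $C(T)$. Every limit point lies in $\cQ$ and solves the limiting system \eqref{int}, whose solution is unique.
Thus $q$ converges uniformly to that solution. By \eqref{dz}, \eqref{I2}, \eqref{Yt}, \eqref{bhat} and dominated convergence,
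$(\hat V,\hat z)$ converges pointwise to the image of the limit. Since $\cK$ is compact, the convergence holds in $C^1(T)$.

By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.
As shown in Section \ref{S3}, a fixed point of $\Phi$ solves \eqref{P1}--\eqref{P3}. The bound on $z$ comes from Lemma \ref{lin}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

Let $U$ be given by Lemma \ref{fix}. From now on, constants may depend on $M$ and $\dl$.

\smallskip
\noindent{\bf Step 1. The shock.}
By \eqref{P3} and $X_\pm(0,0)=0$, we may define $\vp(t)=X_+(t,t)=X_-(t,t)$. Its derivative is
$\vp'=\av V+[v]^2\cH$. By \eqref{c4}, this belongs to $C^1[0,\dl]$ and vanishes at $0$. Hence $\vp\in C^2[0,\dl]$, $\vp'=O(t)$ and $\vp=O(t^2)$.
The Rankine--Hugoniot conditions follow from \eqref{P1}, \eqref{P3} and Lemma \ref{lax}. On the diagonal,
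$\la_i=v_\pm=\mp\sqrt t+O(t)$, while $\la_{i-1}(0)<0<\la_{i+1}(0)$. So the entropy inequalities in (b) hold for small $t>0$.

\smallskip
\noindent{\bf Step 2. Return to the variables $(x,t)$.}
By \eqref{c3}, the map $(\tau,t)\mapsto(X_\pm(\tau,t),t)$ is a homeomorphism of $T$ onto the closed region between the curves
$x=\vp(t)$ and $x=X_\pm(\dl,t)$. This region lies on the $\pm$ side of the shock, and the map is a $C^1$ diffeomorphism away from the origin.
By \eqref{P1} and \eqref{P2}, $U$ solves \eqref{vz} as a function of $(x,t)$. At $t=0$ we have $z=0$ and $x=\Xi(v)$, so $U$ agrees
with the simple wave by Lemma \ref{pre}.

Take $\ve\le\min\{\dl/2,\,c(\dl/2)^{3/2}\}$. If $\tau\ge\dl/2$ and $t\le\ve$, then $\theta=0$. Therefore
\[
z=0,\qquad v=a(\tau),\qquad X=\beta+(1+t)G(\beta)\quad\text{with }\beta=G^{-1}(a(\tau)),
\]
so in this part of $T$ our solution is still given by \eqref{simple}. Let $\beta_\pm=G^{-1}(a_\pm(\dl/2))$, so that $\beta_-<0<\beta_+$.
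By \eqref{nd} and the compact support of $G'$, the infimum of $G'$ outside $(\beta_-,\beta_+)$ exceeds $-1$.
After decreasing $\ve$, the quantity $1+(1+t)G'(\beta)$ has a positive lower bound for these $\beta$ and $0\le t\le\ve$.
Thus \eqref{simple} extends our solution to the rest of $\R\times[0,\ve]$ as a $C^1$ solution with $w_j=0$ for $j\neq i$ and with bounded gradient.

Together with the simple wave for $t\le0$, this defines a bounded function $u$. It is a piecewise classical solution,
it is continuous across $t=0$, and it satisfies the Rankine--Hugoniot conditions on $x=\vp(t)$. Hence it is a weak solution of \eqref{cl} away from
the origin. Cutting off a test function in a disc of radius $\eta$ about the origin causes an error $O(\eta)$, so $u$ is a weak solution everywhere.

\smallskip
\noindent{\bf Step 3. Estimates.}
Put $y=x-\vp(t)$. In the image of $T$ we have $|y|=\int_t^\tau|m(\rho,t)|\,d\rho$. By \eqref{c3}, this is comparable to
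$\tau^{3/2}-t^{3/2}$. Consequently
\begin{equation}\label{d}
C^{-1}\sqrt\tau\le d=(t^3+y^2)^{1/6}\le C\sqrt\tau .
\end{equation}
It follows that
\[
|w|\le C|U|\le C\sqrt\tau\le Cd,\qquad |w_j|\le C\theta^{3/2}\le Ct^{3/2}\le Ctd\quad(j\ne i).
\]
In the rest of the strip, $d$ is bounded below and $w_j=0$ for $j\ne i$, so the bounds by $Cd$ and $Ct^{3/2}$ hold there too.
We have $u(0,0)=0$ and $\la_i(0)=0$. Also, $t^3+y^2$ is comparable to $t^3+x^2$ because $\vp=O(t^2)$. This proves (c).

It remains to prove the H\"older bound in (a). Regard $U$ as a function $W(y,t)$. In the image of $T$ we have
$|U_\tau|\le C\tau^{-1/2}$, $|U_t|\le C$ and $|\vp'(t)-v|\le C\sqrt\tau$. By \eqref{c3} and \eqref{d},
\[
|W_y|=\Big|\frac{U_\tau}m\Big|\le\frac C\tau\le C|y|^{-2/3},\qquad
|W_t|=\Big|U_t+(\vp'-v)\frac{U_\tau}m\Big|\le\frac C{\sqrt\tau}\le Ct^{-1/2}.
\]
Elsewhere the solution and its gradient are bounded. Integrating in $y$ and in $t$, we see that on each half-strip $\pm y\ge0$ the solution is
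H\"older continuous, of exponent $\frac13$ in $y$ and $\frac12$ in $t$. Since $\vp$ is Lipschitz, $u_\pm\in C^{1/3}(\Omega_\pm)$.
This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{CXY} S. Chen, Z. Xin, H. Yin, Formation and construction of shock wave for quasilinear hyperbolic system
and its application to inviscid compressible flow, research report, Institute of Mathematical Sciences,
The Chinese University of Hong Kong.
\end{thebibliography}

\end{document}
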